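# Arbitrary domain patterns in dipolar BEC mixtures in 1D: a sharp storage threshold and permanent stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which arrangements of two dipolar condensates can be stored in a one-dimensional optical lattice. We use the continuum Gross–Pitaevskii equations with the full dipolar kernel. For deep lattices we obtain a sharp criterion that covers both signs of the dipolar interaction and a superimposed trap. Each pattern that meets it is protected by an energy barrier independent of the system size. Without a trap, the capacity passes from zero to one bit per site at explicit values of the on-site couplings. We then treat a $^{166}$Er–$^{164}$Dy mixture in a lattice only four recoil energies deep. In an explicit window around the magic angle, all $2^L$ patterns on $L$ sites are stable for all time, for every $L$. A fixed fraction of them coexist at identical atom numbers. The couplings therefore do not determine the number of domains, contrary to a recent hypothesis. Any stored pattern can be written exactly in finite time. No numerical simulation is used.

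## I. Introduction

Magnetic atoms combine contact interactions, adjustable through Feshbach resonances, with dipole-dipole interactions (DDI) whose size and sign can be set by a rotating field [1]. Condensed mixtures of erbium and dysprosium are available [2], and the spatial ordering of two dysprosium isotopes has recently been tuned [3]. Immiscible dipolar mixtures are also predicted to form alternating domains without a lattice [4].

Madroñero and Paredes [5] proposed to use the domains of an Er–Dy mixture in an optical lattice for information storage. Relaxing random seeds on 40 sites, they found between about 3 and 18 domains. They reported that a harmonic trap is needed to stabilize this number. They also hypothesized that the state is a single-valued function of the three scattering lengths and the dipolar parameter $T$. Their protocol selects the number of domains but not the positions, and it comes with no bound on the lifetime.

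Metastable "quantum emulsions" were found numerically in two-species Bose–Hubbard models [6], and metastable dipolar lattice states were suggested as memories in Ref. [7]. Walls in discrete two-component lattices have been continued from the limit of uncoupled sites [8]. For continuum mixtures with contact interactions, rigorous results cover a single wall, either free, weakly pinned or harmonically trapped [9]. General theorems produce chains of widely separated fronts in periodic media [10]. Stationary states of one condensate in a lattice can be coded by symbols, but need not be stable [11]. We know of no result that gives the stable patterns of a continuum mixture with walls as close as one site, with or without DDI.

In this article we supply such results. The manuscript has five sections. Section II presents the model and the notion of stability. Section III gives the sharp criterion for deep lattices. Section IV proves that every pattern is stable at the lattice depth of Ref. [5], and describes how to write one. Section V contains conclusions and limitations. Two appendices contain the estimates.

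## II. Two-component DBEC

We use the quasi-1D model of a dipolar condensate (DBEC) mixture of Refs. [5,12]. Lengths are measured in units of $a/\pi$, with $a$ the lattice constant, and energies in the erbium recoil energy $E_R$. The box $(0,\pi L)$ has hard walls. It consists of sites $I_j=((j-1)\pi,j\pi)$ with centers $x_j$. With $i=1$ for Er, $i=2$ for Dy and $\rho_i=|\psi_i|^2$,

$$
i\partial_t\psi_i=H_i\psi_i,\qquad H_i=-\kappa_i\partial_x^2+s\cos^2x+\frac{v(x)}{\kappa_i}+\Phi_i,\qquad \Phi_i=\sum_kW_{ik}*\rho_k. \tag{1}
$$

Here $\kappa_1=1$, $\kappa_2=\kappa=m_1/m_2$, $s$ is the lattice depth and $v$ is a smooth trap. The interaction is

$$
W_{ik}=(g_{ik}-Td_{ik})\,\delta(x)+\tfrac32Td_{ik}K(x),\qquad K(x)=\frac1{2\ell}\int_0^\infty r^2e^{-r^2/2-r|x|/\ell}\,dr. \tag{2}
$$

The $g_{ik}$ are contact couplings, $d_{ik}\propto\mu_i\mu_k$ are dipolar couplings, $\ell$ is the transverse oscillator length, and $T\in[-\frac12,1]$ is set by the field angle. Equation (2) follows by differentiating twice the kernel $e^{x^2/2\ell^2}\mathrm{erfc}(|x|/\sqrt2\ell)$ of Ref. [5]. The function $K$ is a probability density, with

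$$
K(x)\le\frac{\ell^2}{|x|^3},\qquad 0\le \hat K(\xi)=\int_0^\infty\frac{te^{-t}\,dt}{t+\xi^2\ell^2/2}\le\frac1{1+\xi^2\ell^2/2}. \tag{3}
$$

The last bound is Jensen's inequality.

Equation (1) is globally well posed in $H^1_0$. It conserves $N_i=\int\rho_i$ and

$$
E=\sum_i\int\Big[\kappa_i|\psi_i'|^2+\Big(s\cos^2x+\frac v{\kappa_i}+\frac12\Phi_i\Big)\rho_i\Big]dx .
$$

A *pattern* assigns one species to each site. Its number of domains $N_D$ is the number of runs of equal labels. We will describe a pattern by a set $\mathcal B$ of states, defined by non-strict inequalities on $|\psi_1|,|\psi_2|$. Let $\partial\mathcal B$ be the subset where some inequality is an equality. Let $\mathcal F$ be either $E$ at fixed atom numbers or $G=E-\lambda_1N_1-\lambda_2N_2$. We call $\mathcal B$ **protected** if

$$
\Gamma=\inf_{\partial\mathcal B}\mathcal F-\inf_{\mathcal B}\mathcal F>0 .
$$

For the sets used below, minimizing sequences are bounded in $H^1_0$ and the constraints survive uniform convergence, so both infima are attained. Replacing $\psi_i$ by $|\psi_i|$ does not raise $\mathcal F$, so minimizers can be taken nonnegative.

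If $\mathcal B$ is protected, its minimizers are stationary states of Eq. (1) and local minima of $\mathcal F$. They form an orbitally stable set, by the argument of Ref. [13]. Moreover, *any state in $\mathcal B$ whose excess energy is below $\Gamma$ stays in $\mathcal B$ for all time*, since it cannot reach $\partial\mathcal B$.

## III. Mixture and phase separation in a deep lattice

Put $\varepsilon=s^{-1/4}$, the width of a well, and $\chi=\ell/\varepsilon$. Two atoms in the Gaussian orbitals of one site have interaction energy $U_{ik}/\varepsilon$. Averaging Eq. (2) in Fourier space gives

$$
U_{ik}=\frac{g_{ik}+Td_{ik}F(\chi/b_{ik})}{\sqrt{2\pi}\,b_{ik}},\qquad F(\chi)=\frac12-\frac32\int_0^1\frac{\chi^2t^2\,dt}{1+(\chi^2-1)t^2}, \tag{4}
$$

with $b_{ik}^2=(\sqrt{\kappa_i}+\sqrt{\kappa_k})/2$. The function $F$ decreases from $\frac12$ to $-1$ and vanishes for spherical sites, $\chi=1$.

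Define the site populations and site chemical potentials

$$
n_{ij}=\int_{I_j}\rho_i,\qquad \Lambda_{ij}(n)=\sum_kU_{ik}n_{kj}+\frac{\varepsilon v(x_j)}{\kappa_i}.
$$

Fix $\delta>0$. Throughout this section $\ell\le1$, and $|g_{ik}|$, $|d_{ik}|$, $\varepsilon|v|$, $\varepsilon|v'|$ are at most $1/\delta$. Thus the trap may be as strong as the on-site interaction.

A filling $n^0$ is **admissible** if $U_{11},U_{22}\ge\delta$, each site holds at most one species, each species occupies at least $\delta L$ sites, and there are numbers $\Lambda_1,\Lambda_2$ such that

$$
\begin{aligned}
&\Lambda_{ij}(n^0)=\Lambda_i,\quad \delta\le n^0_{ij}\le1/\delta &&\text{for occupied pairs }(i,j),\\
&\Lambda_{ij}(n^0)\ge\Lambda_i+\delta &&\text{for vacant pairs, where } n^0_{ij}=0.
\end{aligned}\tag{5}
$$

**Theorem 1.**

(a) *For every sufficiently small $\eta>0$ there are $\eta'\in(0,\eta)$, $s_0$ and $c>0$, depending only on $\delta$ and $\eta$, with the following property. Let $s\ge s_0$, let $L$ be arbitrary, and let $n^0$ be admissible. Consider the states with $N_i=\sum_jn^0_{ij}$, with $|n_{ij}-n^0_{ij}|\le\eta$ on occupied pairs, and with $n_{ij}\le\eta'$ on vacant pairs. This set is protected, and $\Gamma\ge c\,s^{1/4}$.*

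(b) *Conversely, fix $L,N_1,N_2$ and let $s\to\infty$ with $U$ and $\varepsilon v(x_j)$ converging. Let $n$ be a limit of populations of local minimizers of $E$. Then there are $\Lambda_1,\Lambda_2$ with $\Lambda_{ij}(n)\ge\Lambda_i$ for all $i,j$, and equality holds wherever $n_{ij}>0$. If $U$ is positive definite, $n$ is unique. If $\det U<0$, at most one site contains both species.*

The strategy of continuing a minimum from a decoupled limit goes back to Refs. [14,15]. To obtain uniformity in $L$ we use the following local estimate, proved in Appendix A. Let $e_i=\sqrt{\kappa_is}$. Let $f_{ij}$ be the normalized harmonic ground state of species $i$ on site $j$, smoothly cut off to $|x-x_j|\le1$.

**Lemma 1.** *Let $u=(u_1,u_2)\ge0$ either minimize $E$ at fixed site populations or be a positive stationary state. Suppose all populations are bounded by a constant. On each site with $n_{ij}>0$ one has $H_iu_i=\lambda_{ij}u_i$ for a constant $\lambda_{ij}$, and*

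$$
\|u_i\|_\infty^2\le C/\varepsilon,\qquad \|u_i^2-n_{ij}f_{ij}^2\|_{L^1(I_j)}\le C\sqrt\varepsilon, \tag{6}
$$

$$
\varepsilon(\lambda_{ij}-e_i)\le\Lambda_{ij}(n)+C\sqrt\varepsilon. \tag{7}
$$

*If $n_{ij}$ is bounded away from zero, Eq. (7) holds as an equality up to $O(\sqrt\varepsilon)$. No constant depends on $L$.*

*Proof of Theorem 1.* We move atoms between sites by replacing $u_i$ with $\tilde u_i=(1+Z_i)u_i$. Here $Z_i$ is a combination of fixed cutoffs, each supported in one site and equal to 1 on $|x-x_j|\le1$. Testing the equations for $u_i$ with $(2Z_i+Z_i^2)u_i$ gives the exact identity

$$
E(\tilde u)-E(u)=\sum_{ij}\lambda_{ij}\Delta n_{ij}+\sum_i\kappa_i\int Z_i'^2u_i^2+\frac12\sum_{ik}\int\Delta\rho_i\,W_{ik}*\Delta\rho_k. \tag{8}
$$

(a) Let $u$ minimize $E$ on $\partial\mathcal B$. It also minimizes $E$ at its own site populations, so Lemma 1 applies. Write $r_{ij}=n_{ij}-n^0_{ij}$ and choose $\eta'\le\delta\eta/2$.

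The average of $r_{ij}$ over the sites occupied by species $i$ lies in $[-\eta'/\delta,0]$. Hence there are occupied sites $j_-$ with $r_{ij_-}\le0$ and $j_+$ with $r_{ij_+}\ge-\eta/2$. On occupied pairs, $\Lambda_{ij}(n)=\Lambda_i+U_{ii}r_{ij}+O(\eta')$. On vacant pairs, $\Lambda_{ij}(n)\ge\Lambda_i+\delta-C\eta$.

At least one constraint is active, and we move atoms of the corresponding species as follows.

| Active constraint | Transfer | Drop in $\Lambda_{ij}(n)$ is at least |
|---|---|---|
| occupied, $r_{ij}=\eta$ | $j\to j_-$ | $\delta\eta-C\eta'$ |
| occupied, $r_{ij}=-\eta$ | $j_+\to j$ | $\delta\eta/2-C\eta'$ |
| vacant, $n_{ij}=\eta'$ | $j\to j_-$ | $\delta-C\eta$ |

Take $\eta$ small and then $\eta'/\eta$ small, so that each drop exceeds $\delta\eta/4$. Both sites involved hold at least $\eta'$. By Lemma 1, the drop in $\lambda_{ij}$ exceeds $\delta\eta/(8\varepsilon)$ for large $s$.

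Transferring a small amount $t\le\eta'/2$ keeps the state in $\mathcal B$. By Eq. (6) it requires only $Z_i=O(t)$, and Eq. (8) gives

$$
E(\tilde u)-E(u)\le-\frac{\delta\eta\,t}{8\varepsilon}+\frac{Ct^2}{\varepsilon}.
$$

A fixed small $t$ yields $\Gamma\ge c/\varepsilon$.

(b) A local minimizer solves $H_i\psi_i=\lambda_i\psi_i$, and the hard walls make $\psi_i$ real up to a phase. For real $\varphi$ with $\int\varphi^2=N_i$, the replacement $\psi_i\to\sqrt{1-t^2}\,\psi_i+it\varphi$ changes $E$ by $t^2\langle\varphi,(H_i-\lambda_i)\varphi\rangle+O(t^4)$. Therefore $\lambda_i$ is the lowest eigenvalue of $H_i$, and $\psi_i$ can be taken positive. Lemma 1 with $\lambda_{ij}=\lambda_i$ gives the stated conditions.

These are the optimality conditions, at fixed totals, of the quadratic function of $n$ with gradient $\Lambda_{ij}(n)$. If $U$ is positive definite, that function is strictly convex, so the solution is unique.

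If $\det U<0$, choose a vector $z$ with $z\cdot Uz<0$. Suppose two sites are mixed, and change their populations by $\pm tz$. By Eqs. (6) and (8) the energy changes by $t^2\varepsilon^{-1}[z\cdot Uz+o(1)]<0$. This contradicts local minimality. ∎

**Corollary 1.** *Take $v=0$, $N_1=N_2$ and $U_{ik}>0$. A pattern with $M_1$ erbium sites and $M_2=L-M_1$ dysprosium sites is protected in sufficiently deep lattices if*

$$
\frac{U_{11}}{U_{12}}<\frac{M_1}{M_2}<\frac{U_{12}}{U_{22}}. \tag{9}
$$

*If either inequality is strictly reversed, the pattern is not a limit of local minimizers.*

*Proof.* Equality of the chemical potentials forces the fillings $N_i/M_i$. The conditions on vacant pairs then reduce to Eq. (9). ∎

The order of the labels plays no role. If $U_{12}^2<U_{11}U_{22}$, all sites have the same limiting composition and nothing is stored. If $U_{12}>\max(U_{11},U_{22})$, the criterion holds for all but an exponentially small fraction of the $2^L$ patterns. At a fixed mean filling, the required depth does not grow with $L$.

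As an example, take $a_{11}=72a_B$, $a_{22}=92a_B$, $a_{12}=267a_B$ and $\chi=1$. For *every* $T\in[-\frac12,1]$, the interval in Eq. (9) is approximately $(0.27,2.9)$. On 40 sites this allows $9\le M_1\le29$. That is more than 99.8% of all patterns, and includes every $N_D$ from 2 to 40, at the same atom numbers.

No trap is needed. If one is present, Eq. (5) states exactly which patterns survive it.

## IV. Protocol for DBEC domains

Theorem 1 does not say how deep the lattice must be. We now work directly at $s=4$, the depth used in Ref. [5]. There the interaction energy is comparable to the band gap, and we make no single-band approximation. The remaining constants are taken from the same work and listed in Appendix B.

Set $\Xi_0=0$ for $T\ge0$ and $\Xi_0=-0.32$ for $T<0$. Choose

$$
\lambda_1=4+0.7\,\Xi_0,\qquad \lambda_2=4.14\,\kappa+\Xi_0. \tag{10}
$$

**Theorem 2.** *Let $s=4$, $(a_{11},a_{22},a_{12})=(72,92,267)a_B$, $|T|\le0.04$ and $0\le v\le0.03$. For every $L$ and every one of the $2^L$ patterns there is a set $\mathcal B_\sigma$ protected by $G$. In each of its states, the prescribed species makes up more than 89% of the density at the center of every site. Each site contains fewer than 34 atoms.*

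The window corresponds to field angles between $53.2^\circ$ and $56.3^\circ$. On 40 sites it includes harmonic traps from zero to $2\pi\times5$ Hz.

*Proof.* We construct an invariant region for imaginary-time evolution, in the sense of Ref. [16]. Such regions were used to find stable patterns of competing species in Ref. [17]. Our variables are the sum and difference of the amplitudes, which decouple exactly in a symmetric contact mixture with $g_{12}=3g_{11}$ [18].

Let $A=g_{11}-Td_{11}$ and $w_i=\sqrt A\,|\psi_i|$. Label Er sites by $\sigma_j=1$ and Dy sites by $\sigma_j=-1$. Put

$$
p=w_1+w_2,\qquad q_j=\sigma_j(w_1-w_2),\qquad y=\cos(x-x_j),
$$

$$
P=1.12+0.69y^2,\qquad Q=0.4y^3+1.1y-0.6 .
$$

Since $y^2=\sin^2x$, the function $P$ does not depend on $j$. Define $\mathcal B_\sigma$ by

$$
p\le P\ \text{ everywhere},\qquad q_j\ge Q\ \text{ for }|x-x_j|\le\arccos(-\tfrac23),\ \text{ for all } j. \tag{11}
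$$

At a site center, $q_j\ge0.9$ and $p\le1.81$. The minority-to-majority amplitude ratio is then at most $0.336$, which gives the stated purity. The bound on the atom number follows by integrating $P^2/A$.

The nonnegative states in $\mathcal B_\sigma$ form a convex set. One of them satisfies Eq. (11) strictly: on each site, set the prescribed amplitude equal to $\max(Q+0.1,0)$ and the other to zero. The condition coming from a neighboring site holds because $Q(y)+Q(-y)=-1.2$.

Now consider the flow

$$
\partial_\tau w_i=w_i''-\Omega_iw_i,\qquad \Omega_i=\frac{4\cos^2x+v/\kappa_i+\Phi_i-\lambda_i}{\kappa_i}. \tag{12}
$$

It preserves nonnegativity, and $dG/d\tau=-(2/A)\sum_i\kappa_i\int(\partial_\tau w_i)^2$. Appendix B proves the following statement, where primes denote $x$ derivatives.

**Lemma 2.** *For any state in $\mathcal B_\sigma$:*

1. *At a point where $p=P$, one has $P''-\Omega_1w_1-\Omega_2w_2<0$.*
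2. *At a point where $q_j=Q$, one has $Q''-\sigma_j(\Omega_1w_1-\Omega_2w_2)>0$.*

Start the flow with Eq. (11) strict, and suppose that equality first occurs at some $\tau>0$. It cannot occur at a wall, where $w_i=0$, $P>0$ and $Q=-0.6$. It cannot occur at $y=-\frac23$, where $Q<-P$. So the contact is at an interior point.

If $p=P$ there, then $p''\le P''$ and $\partial_\tau p\ge0$, contradicting part 1 of the lemma. If $q_j=Q$, then $q_j''\ge Q''$ and $\partial_\tau q_j\le0$, contradicting part 2. Strict states are dense by convexity. Continuous dependence on the initial data therefore shows that the flow preserves $\mathcal B_\sigma$.

A minimizer of $G$ on $\mathcal B_\sigma$ must then be stationary, since otherwise the flow would lower its energy. The same contact argument, with $\partial_\tau w_i=0$, shows that it does not lie on $\partial\mathcal B_\sigma$. Both infima are attained, so $\Gamma>0$. ∎

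On 40 sites this gives $2^{40}\approx1.1\times10^{12}$ stable patterns, with every $N_D$ from 1 to 40, for one set of couplings and chemical potentials. The proof also shows that the relaxation (12) never erases the pattern of a seed in $\mathcal B_\sigma$.

Different patterns in Theorem 2 may have different atom numbers. The multiplicity persists when these are fixed as well.

**Corollary 2.** *In the setting of Theorem 2 there is $c>0$ such that, for every $L\ge2$, some pair $(N_1,N_2)$ is shared by protected stationary states of at least $c\,2^L$ patterns. These exhibit at least $c\sqrt L$ different values of $N_D$.*

*Proof.* The inequalities of Lemma 2 have margins independent of $L$. Theorem 2 therefore holds on a fixed square of values $\lambda=(\lambda_1,\lambda_2)$ around Eq. (10). The function $\gamma_\sigma(\lambda)=\min_{\mathcal B_\sigma}G$ is concave there.

Restrict to patterns with $M_1,M_2\ge L/3$, which form a fraction bounded away from zero. By Eq. (11), their minimizers have $c_1L\le N_i\le CL$ and $|\int\rho_iW_{ik}*\rho_k|\le CL$. Use the trial densities $(1+c_2h_i)\rho_i$, with $c_2$ a small constant. For small $h$ they give

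$$
\gamma_\sigma(\lambda+h)\le\gamma_\sigma(\lambda)-h\cdot N-c_3L|h|^2 .
$$

By Alexandrov's theorem, $\gamma_\sigma$ is twice differentiable almost everywhere [19]. At such points $\nabla\gamma_\sigma=-N$ and $\det D^2\gamma_\sigma\ge(2c_3L)^2$. The gradient is injective, so by the area formula [19] each pattern realizes a set of atom numbers with area at least $c_4L^2$.

All these sets lie in $[0,CL]^2$. Hence some point belongs to at least $c\,2^L$ of them. Finally, only $2\binom{L-1}{N_D-1}\le C2^L/\sqrt L$ patterns have a given $N_D$. ∎

The single-valuedness hypothesis of Ref. [5] thus fails for the stable states of the model. A pattern has to be selected by the preparation. This can be done exactly with the fast-forward method of Masuda and Nakamura [20], as follows.

Let $u^{\rm f}$ be a stored state. Let $u^0$ be a positive stationary state with the same atom numbers, for example the ground state. Choose a smooth $\beta(t)\in[0,1]$ equal to 0 near $t=0$ and to 1 near an arbitrary final time. Let $u_i(t)$ be $(1-\beta)u_i^0+\beta u_i^{\rm f}$, normalized to $N_i$. Set

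$$
\theta_i(x,t)=-\int_0^x\frac{dx'}{2\kappa_iu_i^2}\int_0^{x'}\partial_tu_i^2\,dx'',
$$

$$
Y_i=-\partial_t\theta_i-\kappa_i\theta_i'^2+\kappa_i\frac{u_i''}{u_i}-s\cos^2x-\frac v{\kappa_i}-\Phi_i[u].
$$

Substitution shows that $u_ie^{i\theta_i}$ solves Eq. (1) with the added potentials $Y_i$. These potentials are bounded. Indeed, $u_i''/u_i$ is a convex combination of bounded functions, and at both walls $u_i$ vanishes linearly while the inner integral vanishes cubically.

Near the initial and final times $Y_i$ is a constant and can be switched off. The final state is exactly $u^{\rm f}$, up to phases. Since $\Gamma>0$, sufficiently small preparation errors never destroy the pattern. It is read by comparing the two densities site by site.

## V. Conclusions

We have obtained a sharp criterion for storing domain patterns in a deep lattice, for attractive and repulsive DDI, with a barrier that does not shrink as the system grows. At $4E_R$ we have shown that an Er–Dy mixture stores every pattern, down to single-site domains. Compared with Ref. [5], the selectable quantity is the whole pattern instead of the number of domains, the stability is proved for all time, and no trap is required.

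The results have limits. The depth $s_0$ in Theorem 1 is not computed. Theorem 2 covers only $|T|\le0.04$ and weak traps. It fixes chemical potentials rather than the value $N=300$ of Ref. [5], and the constant in Corollary 2 is not evaluated. The writing step requires species-selective potentials shaped within a site. All statements concern the mean-field equations, without atom loss or quantum fluctuations.

Extending the explicit construction at $4E_R$ to the whole range of field angles remains open.

## Appendix A: Proof of Lemma 1

Fix a species and drop its index. Let $h=-\kappa_i\partial_x^2+s\cos^2x$. On one site with Neumann conditions, its two lowest eigenvalues are $e+O(1)$ and $3e+O(1)$ [21]. Also $\|(h-e)f_j\|_2=O(1)$ and $\|f_j\|_\infty^2\le C/\varepsilon$. Because $K$ is a probability density and the populations are bounded, $\Phi$ has bounded $L^1$ norm on every site.

The multiplier rule gives $Hu=\lambda_ju$ on populated sites. It holds weakly against all test functions that vanish on unpopulated sites. Thus $u>0$ inside a populated site, and therefore

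$$
\lambda_j\le\langle f_j,Hf_j\rangle\le e+C/\varepsilon. \tag{A1}
$$

Let $\zeta$ be a fixed cutoff equal to 1 on $I_j$ and supported in three adjacent sites. Test the equation with $\zeta^2u$. Using Eq. (A1) and $\|\zeta u\|_\infty^2\le C\|(\zeta u)'\|_2$, we get

$$
\langle\zeta u,(h-e)\zeta u\rangle\le C/\varepsilon+C\|(\zeta u)'\|_2 .
$$

Since $e=O(\varepsilon^{-2})$, this implies $\|(\zeta u)'\|_2\le C/\varepsilon$. That proves the first bound in Eq. (6), and also $\|\Phi\|_\infty\le C/\varepsilon$.

Each site contributes at least $-C$ to the left side above. So the quadratic form of $h-e$ on $I_j$, evaluated on $u$, is at most $C/\varepsilon$. The Neumann gap is of order $\varepsilon^{-2}$. Hence $u$ and $f_j$ are both close to multiples of the Neumann ground state, and

$$
\|u-\sqrt{n_j}f_j\|_{L^2(I_j)}\le C\sqrt\varepsilon. \tag{A2}
$$

This proves the second bound in Eq. (6).

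Next, $\|W*f_j^2\|_\infty\le C/\varepsilon$. By Eq. (3), all other sites together contribute $O(1)$ to $\langle f_j,\Phi f_j\rangle$. Equations (4) and (6) then give

$$
\varepsilon\langle f_j,(H-e)f_j\rangle=\Lambda_j(n)+O(\sqrt\varepsilon).
$$

With Eq. (A1), this proves Eq. (7). Finally, test $Hu=\lambda_ju$ with $f_j$ and use Eq. (A2):

$$
\varepsilon(\lambda_j-e)\big[\sqrt{n_j}+O(\sqrt\varepsilon)\big]=\sqrt{n_j}\,\Lambda_j(n)+O(\sqrt\varepsilon).
$$

This proves the last assertion. ∎

## Appendix B: Parameters and proof of Lemma 2

From Ref. [5] we take $m_1=165.9$ u, $m_2=163.9$ u, $\mu_1=7\mu_B$, $\mu_2=10\mu_B$ and $a=532$ nm. We take its tight trap frequency, $2\pi\times5$ kHz, as $\omega_\perp$, with $l_\perp^2=\hbar/m_1\omega_\perp$. Densities are measured in units of $\bar n=15/a$. Then

$$
g_{ik}=\frac{\hbar\omega_\perp}{E_R}(1+\kappa)\,a_{ik}\bar n,\qquad d_{ik}=\frac{\mu_0\mu_i\mu_k\bar n}{6\pi l_\perp^2E_R}.
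$$

The resulting values are

$$
(g_{11},g_{22},g_{12})=(1.01744,\ 1.30006,\ 3.77300),\qquad \ell^2=0.42492,
$$

$$
d_{22}=1.88491,\qquad d_{12}=0.7d_{22},\qquad d_{11}=0.49d_{22}.
$$

### 1. The effective potentials

Write

$$
B=\frac{g_{12}-Td_{12}}A,\qquad B'=\frac B\kappa,\qquad C=\frac{g_{22}-Td_{22}}{\kappa A},\qquad \Xi=\frac{3Td_{22}}{2A}\,K*(0.7w_1^2+w_2^2).
$$

Expanding $P^2$ in harmonics and using Eq. (3) gives

$$
K*P^2\le2.2058+1.0109\,\hat K(2)+0.0596\,\hat K(4)<2.767.
$$

Since $3|T|d_{22}/2A<0.1154$, the quantity $z=\Xi-\Xi_0$ lies in $[0,0.32]$. Equation (12) becomes

$$
\begin{aligned}
\Omega_1&=-4y^2+v+0.7z+w_1^2+Bw_2^2,\\
\Omega_2&=-4y^2+v+0.7z-D+B'w_1^2+Cw_2^2,
\end{aligned}
$$

where

$$
D=0.14+4(1-\kappa^{-1})\cos^2x+(1-\kappa^{-2})v-(\kappa^{-1}-0.7)z .
$$

Consequently

$$
0.047\le D\le0.19,\qquad 0\le v+0.7z\le0.254,\qquad -0.19\le v+0.7z-D\le0.21 .
$$

The coefficients below are ratios of affine functions of $T$. They therefore lie between their endpoint values, shown here rounded.

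| Coefficient | $T=-0.04$ | $T=0.04$ |
|---|---|---|
| $A$ | 1.0544 | 0.9805 |
| $B$ | 3.6285 | 3.7942 |
| $C$ | 1.2888 | 1.2340 |
| $\alpha_1=B'-3$ | 0.5847 | 0.7485 |
| $\alpha_2=2B'-B-3$ | 0.5410 | 0.7028 |
| $\beta_1=3C-B$ | 0.2379 | −0.0923 |
| $\beta_2=3C+B'-2B$ | 0.1942 | −0.1381 |
| $\nu=C+B'-B-1$ | 0.2450 | 0.1882 |

### 2. Contact with the upper barrier

The table gives

$$
\Omega_1w_1+\Omega_2w_2\ge(p^2-4y^2)p+w_2(0.23p^2-0.19).
$$

The last term is nonnegative when $p=P\ge1.12$. With $c=y^2\in[0,1]$,

$$
-P''+(P^2-4c)P=0.024928+c\,(0.876608-1.160304c+0.328509c^2).
$$

The bracket decreases on $[0,1]$ to $0.044813$, so the expression is positive. This proves part 1.

### 3. Contact with the lower barrier

At the contact point let the larger amplitude be $b+t$ and the smaller one $t$. Then $b=|Q|$ and $b+2t\le P$. Direct expansion gives

$$
\Omega_{\rm larger}(b+t)-\Omega_{\rm smaller}\,t=(b^2-4y^2)b+X,
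$$

where $X=X_1$ if Er is larger and $X=X_2$ if Dy is larger:

$$
\begin{aligned}
X_1&=(v+0.7z)b+Dt-\alpha_1b^2t-\alpha_2bt^2-\nu t^3,\\
X_2&=(v+0.7z-D)b-Dt+(C-1)b^3+\beta_1b^2t+\beta_2bt^2+\nu t^3 .
\end{aligned}
$$

Define $S=Q''+4y^2Q-Q^3$, where $Q''=1.3y-3.6y^3$. The function $Q$ is increasing in $y$ and vanishes at $y=\frac12$. The expression in part 2 equals $S-X$ for $y\ge\frac12$ and $S+X$ for $y<\frac12$. It suffices to prove

$$
\begin{aligned}
X&<0.19+0.45b^2<S &&\text{for }\tfrac12\le y\le1,\\
-X&<0.19<S &&\text{for }-\tfrac23\le y<\tfrac12 .
\end{aligned}\tag{B1}
$$

**Upper bounds on $X$ for $y\ge\frac12$.** Here $b\le0.9$. First,

$$
X_1\le0.254b+0.19t-0.188t^3\le0.254b+0.074<0.19+0.45b^2 .
$$

Next, $1.3+0.6Q-P=0.24y^3-0.69y^2+0.66y-0.18$. On $[\frac12,1]$ this function is positive at both ends, and it first increases and then decreases. Hence it is positive throughout, and $t\le0.65-0.2b$. The bound

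$$
X_2\le0.21b-0.047t+0.29b^3+0.24\,bt(b+t)+0.25t^3
$$

is convex in $t$. Evaluating it at $t=0$ and at $t=0.65-0.2b$ gives

$$
X_2\le0.04+0.26b+0.114b^2+0.25b^3 .
$$

Subtracting this from $0.19+0.45b^2$ leaves $0.15-0.26b+0.336b^2-0.25b^3$. That polynomial is decreasing and exceeds $0.005$ at $b=0.9$.

**Lower bounds on $X$ for $y<\frac12$.** Here $p\le1.427$. We have $X_1\ge-\frac14[(b+t)^3-b^3]$.

- For $|y|\le\frac12$, maximizing over $b$ at fixed $p$ gives $(b+t)^3-b^3\le0.3p^3$. Since $p\le1.2925$, we get $X_1>-0.163$.
- For $y\le-\frac12$, we have $b\ge1.2$ and so $t\le0.114$. Then $X_1\ge-\frac34p^2t>-0.175$.

Also $bt(b+t)=b(p^2-b^2)/4\le p^3/(6\sqrt3)<0.28$. Therefore

$$
\begin{aligned}
X_2&\ge(0.233b^3-0.19b)+(0.188t^3-0.19t)-0.14\,bt(b+t)\\
&>-0.067-0.074-0.040>-0.19 .
\end{aligned}
$$

**Lower bounds on $S$.** Write $Q=(y-\frac12)r$ with $r=0.4y^2+0.2y+1.2$. Then

$$
S=0.2+(y-\tfrac12)^2\big[1.6y^3+1.6y^2+2y-0.8-(y-\tfrac12)r^3\big].
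$$

For $0\le y\le\frac12$ we have $r\ge1.2$. The bracket is at least $0.064+0.272y$, so $S\ge0.2$.

For $\frac12\le y\le1$ we have $S-0.2-0.45Q^2=(y-\frac12)^2R$, with

$$
R=-0.584+0.488y+1.222y^2-0.052y^3-0.344y^4-0.576y^5-0.064y^6-0.064y^7 .
$$

The second derivative $d^2R/dy^2$ is decreasing and equals $-0.388$ at $y=\frac12$, so $R$ is concave. Its endpoint values are $-0.082$ and $0.026$. Hence $(y-\frac12)^2R\ge-0.082(y-\frac12)^2(2-2y)\ge-0.082/27$, and $S>0.196+0.45Q^2$.

For $y=-u$ with $0\le u\le\frac23$,

$$
\begin{aligned}
S-0.19={}&0.026-0.112u-0.222u^2+0.963u^3+1.584u^4\\
&-0.148u^5+0.288u^6+0.528u^7+0.064u^9 .
\end{aligned}
$$

The terms of degree four and higher sum to at least $1.48u^4$. Using $u^3\ge0.4u^2-0.04u$ and $u^4\ge0.08u^2-0.0016$, we obtain

$$
S-0.19\ge0.0236-0.1506u+0.2816u^2>0,
$$

because the discriminant is negative. This proves Eq. (B1) and the lemma. ∎
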